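\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\pl}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hh}{\mathbb{H}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}

\title{Essential dimension of Hermitian spaces\\ and rationality of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that, in codimension below the essential dimension of a Hermitian
space, every cycle on any variety over the function field of the Hermitian
quadric is rationally equivalent to the sum of a cycle defined over the base
field and an anisotropic cycle. The bound is optimal for every Hermitian space.
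The theorems of Semenov--Zainoulline and Karpenko--Merkurjev
follow by taking degrees of zero-cycles modulo $2$.
\end{abstract}

A projective variety is {\em incompressible} if all its rational self-maps are
dominant. N.~Semenov and K.~Zainoulline \cite{SZ} proved that an anisotropic
Hermitian quadric $V(h)$ of dimension $2^r-1$ has this property.
They also showed that a complete variety $Y$ of dimension less than the
{\em essential dimension} $\dim_{es}(h)$ cannot acquire a closed point of odd
degree over $F(V(h))$. The latter is derived from the theorem of
N.~Karpenko and A.~Merkurjev on quadrics \cite{KM03}, which is now known in all
characteristics \cite[\S76]{EKM}.

These results control only the parity of the degree of a zero-cycle.
In this paper we control the whole integral Chow group $\CH^m(Y_{F(V(h))})$,
for all $m<\dim_{es}(h)$. The variety $Y$ may have any dimension, it need not
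be smooth or complete, and nothing is assumed about its closed points.

The closest earlier results on Chow groups are the {\em Main Tool Lemma} of
A.~Vishik \cite{Vi07} and its integral version \cite{Vi10}. They hold for smooth
$Y$ in characteristic $0$ and, up to $2$-torsion, in characteristic not $2$
(R.~Fino \cite{Fi1,Fi2}). They describe cycles only after passing to a splitting
field, and for a general form they stop at half the dimension of the quadric,
which is about half of our range. For Pfister quadrics in characteristic $0$,
Karpenko and Merkurjev \cite{KM13} proved a statement on the Chow groups
themselves. It is the case of our theorem in which the anisotropic term is absent.
The proof uses no degree formula, cohomological operations or algebraic cobordism.
In the last section we apply it to generic splitting towers and to arbitrary
quadrics.

Throughout, $F$ is a field of any characteristic, $L/F$ is a separable
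quadratic field extension, and $(W,h)$ is an anisotropic $L/F$-Hermitian space
of rank $n\ge 2$. As in \cite{SZ} we put $q(v)=h(v,v)$ and consider
\begin{itemize}
\item the quadric $V(q)$, of dimension $2n-2$;
\item the Hermitian quadric $V(h)$ of isotropic $L$-lines, of dimension $2n-3$.
\end{itemize}
Let $K=F(V(h))$, and let $h_1$ be the anisotropic part of $h_K$, with rank $n_1$
and quadratic form $q_1$. The generic fibre of $V(q)\dasharrow V(h)$ is a
projective line, so $F(V(q))=K(t)$ (cf.\ \cite{Kr07}). Hence the first Witt index
of $q$ is the even number $i(q)=n-n_1$, and the essential dimension of \cite{SZ} is
$$
\dim_{es}(h)=\dim V(h)-i(q)+2=n+n_1-1 .
$$
The $K$-variety $V(h_1)$ is empty if $n_1\le 1$. By Springer's theorem all its
closed points have even degree.

A {\em variety} is a separated scheme of finite type over a field, and Chow
groups have integral coefficients. For an equidimensional $F$-variety $Y$ we put
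$$
C^m(Y):=\coker\Big(\CH^m(Y)\oplus\CH_{\dim Y-m}\big(Y_K\times V(h_1)\big)
\longrightarrow \CH^m(Y_K)\Big),
$$
where the two maps are the change of field and the push-forward.
If $Y$ is complete and has no closed point of odd degree, then the degree induces
a homomorphism
\begin{equation}\label{deg}
C^{\dim Y}(Y)\longrightarrow \zz/2 .
\end{equation}
It is onto exactly when $Y_K$ has a closed point of odd degree.

\paragraph{1. Incompressibility}
We begin with the dimensions treated in \cite[Theorem~A]{SZ}.

\begin{thm}[A]
Let $\dim V(h)=2^r-1$, and let $Y$ be any integral $F$-variety.
Then $C^m(Y)=0$ for all $m<\dim V(h)$. The same holds for $m=\dim V(h)$, unless
$V(h)$ has a rational point over $F(Y)$.
\end{thm}

\begin{proof}
Here $\dim q=2^r+2$. An anisotropic form with $2^r<\dim q\le 2^{r+1}$ satisfies
$i(q)\le\dim q-2^r$ (see \cite{Ho95}, and \cite{HL06} in characteristic $2$).
As observed in \cite{SZ}, this forces the even number $i(q)$ to be $2$.
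So $\dim_{es}(h)=\dim V(h)$, and we apply Theorem (B) below.
\end{proof}

To recover incompressibility, take for $Y$ the closure of the image of a rational
self-map of $V(h)$. Then \eqref{deg} is onto, whence $\dim Y=\dim V(h)$.

\paragraph{2. Essential dimension}
Our main result holds in every rank.

\begin{thm}[B]
Let $e=\dim_{es}(h)$, and let $Y$ be an equidimensional $F$-variety.
\begin{enumerate}
\item[(i)] $C^m(Y)=0$ for all $m<e$.
\item[(ii)] If $Y$ is integral, then $C^e(Y)$ has order at most $2$. It is
trivial unless $V(h)$ has a rational point over $F(Y)$.
\item[(iii)] For every $h$ there is a projective variety $Y$ with $C^e(Y)\neq0$.
\end{enumerate}
\end{thm}

Together with \eqref{deg}, parts (i) and (ii) give \cite[Theorem~B]{SZ}.
They say more even about degrees. Write $\ind$ for the greatest common divisor of
the degrees of closed points, with $\ind\emptyset=0$. Then every complete $Y$ with
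$\dim Y<\dim_{es}(h)$ satisfies
$$
\ind(Y_K)=\gcd\big(\ind(Y),\ \ind(Y_K\times V(h_1))\big).
$$

The idea of the proof is to view a cycle on $Y_K$ as a family of subvarieties
of the quadric parametrized by $Y$, and to count the {\em secant lines} of these
subvarieties through a point of the ambient projective space. The resulting class
on $Y$ does not depend on the point, so it is defined over $F$. We compute it
using the generic point of the quadric. Secant lines were used by M.~Shen
\cite{Sh14} and R.~Mboro \cite{Mb} to find relations among cycles on cubic
hypersurfaces, and pairs of points underlie M.~Rost's degree formula \cite{Ro}.
The induction on supports is modelled on \cite{KM03,KM13}.

We write $H$ for the hyperplane class, $\hh$ for the hyperbolic plane, and $\pr$
for the projection of a product to its first factor. Intersection theory is used
as in \cite{Fu}. The first two lemmas are standard; the first is a form of Rost's
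decomposition of an isotropic quadric.

\begin{lem}\label{cone}
Let $X$ be a smooth projective quadric and $T$ a variety, both over a field $M$.
\begin{enumerate}
\item[(a)] Suppose that $\dim X>0$ and $x\in X(M)$. Let $X'$ be the quadric of
lines on $X$ through $x$. Then $\CH(T\times X)$ is generated by the classes
$t\times[X]$ and $t\times[x]$, $t\in\CH(T)$, and by the cones $c(\gamma)$ with
vertex $x$ over cycles $\gamma$ on $T\times X'$. Moreover,
$\pr_*(H^{j+1}c(\gamma))=\pr_*(H^j\gamma)$ for $j\ge0$.
\item[(b)] If $X$ is given by a form $u\hh\perp\psi$, then
$$
\pr_*\big(H^u\cdot\CH(T\times X)\big)\subset\pr_*\CH(T\times V(\psi))+2\CH(T).
$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $C=X\cap x^\perp$. Then $X\setminus C$ is an affine space and
$C\setminus\{x\}\to X'$ is an $\mathbb{A}^1$-bundle. Localization and homotopy
invariance give the generators. A hyperplane missing $x$ cuts out a section of
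this bundle, which gives the formula.

(b) This is clear if $u=0$ or $\dim X=0$. Otherwise we apply (a), with $X'$ given
by $(u-1)\hh\perp\psi$. The map $\pr_*(H^u\cdot{})$ kills $t\times[x]$, sends
$t\times[X]$ to $0$ or $2t$, and sends $c(\gamma)$ to $\pr_*(H^{u-1}\gamma)$.
We conclude by induction on $u$.
\end{proof}

\begin{lem}\label{move}
The Chow group of a smooth projective variety $X$ over a field $E$ is generated by
the classes of geometrically reduced integral subvarieties.
\end{lem}

\begin{proof}
We may assume that $X$ is connected and that $E$ is imperfect, hence infinite.
Let $Z\subset X$ be integral of codimension $m>0$. Choose $a$ such that
$\mathcal{I}_Z(a-1)$ is globally generated. The sections of $\mathcal{I}_Z(a)$
then define an immersion of $X\setminus Z$ into a projective space.
By Bertini's theorem, $m$ general sections cut out on $X\setminus Z$ a smooth
subscheme of codimension $m$, possibly empty. Let $Z'$ be its closure.
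These sections also generate the maximal ideal of the regular local ring
$\mathcal{O}_{X,Z}$. Therefore $[Z]=a^mH^m-[Z']$, and $H^m$ is the class of a
smooth linear section.
\end{proof}

Now let $Q\subset\pl(V)$ be any smooth quadric over $F$ of dimension $d\ge2$, with
polar form $b$. In the proofs we write $K=F(Q)$. For $Q=V(q)$ this replaces our
field $K$ by $K(t)$, which changes none of the Chow groups involved.
Let $x\in Q(K)$ be the generic point. Let $\Pi=\pl(V_K/x)$ be the space of lines
through $x$, and let $Q'\subset\Pi$ be the quadric of those lying on $Q_K$.
It has dimension $d-2$. We define graded subgroups of $\CH(Y_K)$ by
$$
R(Y):=\mathrm{Im}\big(\CH(Y)\to\CH(Y_K)\big),\qquad
N_j(Y):=\pr_*\big(H^j\cdot\CH(Y_K\times Q')\big).
$$
They are respected by push-forward along closed embeddings, and
$N_{j+1}(Y)\subset N_j(Y)$.

If $Q$ has a point over a finite extension $F'/F$, then $F'K=F'(Q)$ is purely
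transcendental over $F'$, so $\CH(Y_{F'})\to\CH(Y_{F'K})$ is onto. Hence all norms
from $F'K$ lie in $R(Y)$. Taking $[F':F]\le2$ we get
\begin{equation}\label{two}
2\CH(Y_K)\subset R(Y).
\end{equation}

\begin{lem}\label{secant}
Let $Y$ be integral and $E=F(Y)$. Let $Z_E\subset Q_E$ be a geometrically reduced
closed subscheme of pure dimension $k$ and degree $\delta$. Let $Z$ be its closure
in $Y\times Q$, and let $Z_x\subset Y_K$ be the generic fibre of $Z\to Q$. Then
$$
(\delta-1)[Z_x]\in R(Y)+N_k(Y).
$$
\end{lem}

\begin{proof}
Let $G$ be the Grassmannian of lines in $\pl(V)$, let
$$P=\{(z,\ell)\in Q\times G\mid z\in\ell\},$$
and let $\pi\colon P\to G$ be the projection. Both $P$ and $G$ are smooth of
dimension $2d$, and the generic fibre of $P\to Q$ is $\Pi$.

Let $U\subset G$ be the open set of lines not contained in $Q$, and let
$U_0\subset U$ be the open set of lines not tangent to $Q$. The map $\pi$ is finite
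and flat of degree $2$ over $U$, and \'etale over $U_0$.
The map $(z,z')\mapsto(z,\overline{zz'})$ identifies
$$P_0=\{(z,z')\in Q\times Q\mid b(z,z')\neq0\}$$
with $\pi^{-1}(U_0)$, and the deck transformation exchanges $z$ and $z'$.

The scheme $Z_E\times_EZ_E$ is reduced of pure dimension $2k$. Its intersection
$S_0$ with $(P_0)_E$ is stable under the exchange. So $S_0$ is the preimage of a
reduced closed subscheme of $(U_0)_E$, possibly empty. Let
$\Lambda\subset Y\times G$ be the closure of that subscheme.

Let $S\subset Y\times Q\times Q\times G$ be the closure of the graph of the map
$(z,z')\mapsto\overline{zz'}$, defined on the complement of the diagonal in
$Z_E\times_EZ_E$. Let $\omega$ be the cycle on $Y\times P$ obtained by pushing
forward $[S]$ along the map which forgets $z'$.
Both $[\Lambda]$ and $\omega$ have dimension $\dim Y+2k$.

We claim that, over $U$, the flat pull-back of $[\Lambda]$ equals $\omega$.
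By flatness, every component of the preimage of $\Lambda|_U$ dominates a
component of $\Lambda$, and so has its generic point in $(P_0)_E$. Thus the
pull-back is the cycle of the closure of $S_0$. On the other hand, a component of
$S$ on which $b(z,z')$ vanishes identically maps into $G\setminus U$. The remaining
components of $S$ map birationally onto the components of the closure of $S_0$.
This proves the claim.

By localization, the Gysin pull-back $\pi^![\Lambda]\in\CH(Y\times P)$ differs from
$\omega$ by a class supported on $Y\times\pi^{-1}(G\setminus U)$.
Restricting to the generic fibre over $Q$ we obtain
\begin{equation}\label{key}
\iota^![\Lambda_K]=\omega_x+\beta\quad\text{in }\CH(Y_K\times\Pi),
\end{equation}
where $\iota\colon\Pi\to G_K$ is the inclusion and $\beta$ comes from
$Y_K\times Q'$. We apply $\pr_*(H^k\cdot{})$ to the three terms of \eqref{key}.
The term $\beta$ gives an element of $N_k(Y)$.

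Let $\mathcal{E}$ be the universal quotient bundle on $G$, of rank $d$.
A vector representing $x$ defines a regular section of $\mathcal{E}_K$ with zero
scheme $\Pi$, and $c_1(\mathcal{E})$ restricts to $H$ on $\Pi$. Hence
$$
\pr_*\big(H^k\cdot\iota^![\Lambda_K]\big)=
\pr_*\big(c_1(\mathcal{E})^k\,c_d(\mathcal{E})\cdot[\Lambda]\big)_K\in R(Y).
$$

It remains to show that $\pr_*(H^k\omega_x)=(\delta-1)[Z_x]$.
The scheme $Z_x$ is empty or reduced of pure dimension $\dim Y+k-d$. The cycle
$\omega_x$ has dimension $\dim Y+2k-d$ and is supported on $Z_x\times\Pi$. Therefore
$\pr_*(H^k\omega_x)=\sum c_T[T]$, where $T$ runs over the components of $Z_x$ and
$c_T$ is the degree of the $k$-cycle cut out by $\omega_x$ on $\Pi_{K(T)}$.

The generic point of $T$ is also a generic point of $Z_E$, with residue field
$M=K(T)\supset E$. Since $Z_E$ is geometrically reduced, the corresponding
rational point $x_M$ of $Z_M:=Z_E\times_E\Spec M$ is a smooth point.
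By the definition of $S$, the $k$-cycle in question is the push-forward of the
closure of the graph of the projection $Z_M\setminus\{x_M\}\to\Pi_M$ from $x_M$.
If $k=0$, its degree is clearly $\delta-1$. If $k>0$, this closure is the blow-up
of $Z_M$ at a smooth rational point. Writing $D$ for the exceptional divisor, we
again find $c_T=\deg(H-D)^k=\delta-1$.
\end{proof}

\begin{prop}\label{main}
Let $Y$ be integral, $0\le m\le d$ and $k=d-m$.
\begin{enumerate}
\item[(a)] If $k\ge1$, then $\CH^m(Y_K)\subset R(Y)+N_{k-1}(Y)$.
\item[(b)] The image of $\CH^m(Y_K)$ in $\CH(Y_K)/(R(Y)+N_k(Y))$ has order at most
$2$. It is trivial if $Q_{F(Y)}$ is anisotropic.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $m$, for all $Y$ at once. Put $E=F(Y)$ and let $B$ be the image
in (b). Restriction to the two generic fibres gives surjections
$$
\CH_k(Q_E)\longleftarrow\CH^m(Y\times Q)\longrightarrow\CH^m(Y_K).
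$$
The kernel of the left map is generated by cycles on $Y'\times Q$, where
$Y'\subsetneq Y$ is closed and integral. Such a cycle has codimension $m'<m$ in
$Y'\times Q$; in particular, there are none if $m=0$. By (a) for $m'$, the right
map sends it into $R(Y)+N_{d-m'-1}(Y)\subset R(Y)+N_k(Y)$. In view of \eqref{two} we
obtain a surjection
$$
\varphi\colon\CH_k(Q_E)/2\longrightarrow B.
$$

By Lemma~\ref{move}, every element of $\CH_k(Q_E)/2$ is the class of a
geometrically reduced subscheme $Z_E$. Its image under $\varphi$ is the class of
$Z_x$. By Lemma~\ref{secant} this image is zero if $\deg Z_E$ is even.
So $B$ is a quotient of the image of $\deg\colon\CH_k(Q_E)/2\to\zz/2$.
If $Q_E$ is anisotropic, that image is trivial by Springer's theorem.
This proves (b).

For (a) it remains to treat $Z_x$ when $\deg Z_E$ is odd. In that case $0<k<d$.
Let $T$ be a component of $Z_x$ and $M=K(T)\supset E$. The quadric $Q_M$ has the
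rational point $x_M$ and a $k$-cycle of odd degree. By Lemma~\ref{cone}(a), $Q'_M$
has a $(k-1)$-cycle of odd degree. Let $\gamma$ be its closure in $T\times Q'$.
Then $\pr_*(H^{k-1}\gamma)$ is an odd multiple of $[T]$, and
$[T]\in R(Y)+N_{k-1}(Y)$ by \eqref{two}.
\end{proof}

\begin{proof}[Proof of (B)]
Take $Q=V(q)$, so that $d=2n-2$. Then $Q'$ is given by $u\hh\perp q_1$ with
$u=i(q)-1=d-e$. We first check that
\begin{equation}\label{qh}
\pr_*\CH(Y_K\times V(q_1))\subset
\pr_*\CH(Y_K\times V(h_1))+N_{LK/K}\CH(Y_{LK}).
\end{equation}
Let $T\subset Y_K\times V(q_1)$ be closed and integral. If $L$ embeds into $K(T)$
over $F$, there is a rational map $T\dasharrow\Spec LK$. Otherwise an isotropic
vector of $q_1$ over $K(T)$ spans an isotropic line of $h_1$, and there is a
rational map $T\dasharrow V(h_1)$. In either case the closure of the graph shows
that $\pr_*[T]$ lies in the right-hand side of \eqref{qh}.

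Since $Q$ has an $L$-point, norms from $LK$ lie in $R(Y)$. So
Lemma~\ref{cone}(b), \eqref{two} and \eqref{qh} give
$$
N_u(Y)\subset R(Y)+\pr_*\CH(Y_K\times V(h_1)).
$$
For (i) we may assume that $Y$ is integral. If $m<e$, then $d-m-1\ge u$, and (i)
follows from Proposition~\ref{main}(a). If $m=e$, then $d-m=u$, and (ii) follows
from Proposition~\ref{main}(b). Indeed, $V(h)$ has a point over every field over
which $q$ is isotropic; over a field containing $L$ it is the split incidence
variety.

For (iii), let $Y$ be a section of $V(q)$ by a linear subspace of codimension
$i(q)-1$. It has dimension $e$ and no closed point of odd degree. It has a
$K$-point, because $V(q)_K$ contains a linear subspace of dimension $i(q)-1$.
Hence \eqref{deg} is onto.
\end{proof}

\paragraph{3. Chow groups modulo torsion}
If $n_1\le1$, Theorem (B) says that $\CH^m(Y)\to\CH^m(Y_K)$ is onto for
$m<\dim_{es}(h)$. In characteristic $0$ this is contained in \cite{KM13}.
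We now find, for each rank, the exact range in which the term coming from $V(h_1)$
can always be dropped modulo torsion. For smooth $Y$, for $m\le n-2$ and in
characteristic not $2$, the first assertion below is due, modulo torsion, to
Vishik \cite{Vi10} and Fino \cite{Fi2}.

\begin{thm}[C]
Let $Y$ be an equidimensional $F$-variety and let $m\le2\lfloor(n-1)/2\rfloor$.
Then every element of $\CH^m(Y_K)$ is the sum of an element defined over $F$ and an
element which vanishes over $LK$, hence is killed by $2$.
For each $n\ge2$ there are $h$ and $Y$ for which this fails in codimension
$2\lfloor(n-1)/2\rfloor+1$, even modulo all torsion.
\end{thm}

\begin{proof}
Put $j=2n-3-m$. By Proposition~\ref{main}(a) it suffices to treat
$y=\pr_*(H^j\beta)$ with $\beta\in\CH(Y_K\times Q')$. The quadric $Q'$ has dimension
$2n-4$ and splits over $LK$. Let $\sigma$ generate the Galois group of $LK/K$.
We claim that $H^j=l+\sigma l$ for some $l\in\CH^j(Q'_{LK})$.

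If $j>n-2$, then $H^j$ is zero or twice the $\sigma$-invariant class of a linear
subspace. Otherwise $j=n-2$ and $n$ is odd. Then $H^j$ is the sum of the two classes
of maximal linear subspaces. Now $W\otimes_FL$ is the direct sum of two conjugate
totally isotropic subspaces of odd dimension $n$, and these lie in different
families. So $\sigma$ exchanges the two families on $Q$, hence also on $Q'$.
This proves the claim.

As $Q'$ is smooth, its Chow ring acts on $\CH(Y_K\times Q')$, and likewise over
$LK$ \cite[\S8.1]{Fu}. The class $N_{LK/K}\pr_*(l\cdot\beta_{LK})$ lies in $R(Y)$,
and by the claim it agrees with $y$ over $LK$.

For the last assertion let $h=\langle t_1,\dots,t_n\rangle$, where the $t_i$ are
independent variables adjoined to the base field. Let $Y$ be the variety of totally
isotropic subspaces of dimension $s=\lfloor n/2\rfloor$. It has dimension
$s(2n-3s)$. By Karpenko's theorem \cite[\S8]{Ka12}, $Y$ is $2$-incompressible:
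no proper closed subvariety of $Y$ has a closed point of odd degree over $F(Y)$.

Let $Y_1\subset Y_K$ consist of the subspaces containing $x$. Its codimension is
$2n-2s-1=2\lfloor(n-1)/2\rfloor+1$. Over $M=K(Y)$ the unitary group is quasi-split,
and $Y_1$ is a Schubert variety for a Borel subgroup fixing the $L$-line spanned by
$x$. The opposite Schubert variety $Y_1^-$ is defined over $M$, and
$\deg(Y_1\cdot Y_1^-)=1$. Suppose that $[Y_1]$ is defined over $F$ modulo torsion.
Then $\deg(T_M\cdot Y_1^-)$ is odd for some proper closed subvariety $T\subset Y$.
So $T$ has a closed point of odd degree over $M$. Since $M/F(Y)$ is purely
transcendental, it has one over $F(Y)$, a contradiction.
\end{proof}

The generic form above has $\dim_{es}(h)=2n-3$, so for $n\ge4$ the term coming
from $V(h_1)$ is really needed in Theorem (B). We do not know whether the
$2$-torsion summand in Theorem (C) can be omitted.

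\paragraph{4. Higher forms and arbitrary quadrics}
Put $F_0=F$ and $h_0=h$. As long as the rank $n_j$ of $h_j$ is at least $2$, put
$F_{j+1}=F_j(V(h_j))$ and let $h_{j+1}$ be the anisotropic part of $h_{F_{j+1}}$.
Theorem (B)(i) extends to this generic splitting tower.

\begin{thm}[D]
Let $n_j\ge2$ and $m<\dim_{es}(h_j)$. For every equidimensional $F$-variety $Y$, the
group $\CH^m(Y_{F_{j+1}})$ is generated by the image of $\CH^m(Y)$ and by
push-forwards from $Y_{F_{j+1}}\times V(h_{j+1})$.
\end{thm}

\begin{proof}
Let $q_s$ be the quadratic form of $h_s$. As before we may build the tower from the
quadrics $V(q_s)$. We apply Proposition~\ref{main}(a) to $V(q_s)$ for
$s=j,j-1,\dots,0$ in turn. This writes any class as the sum of a class defined over
$F$ and of classes $\pr_*(H^{2n_s-3-m}\beta_s)$. Over $F_{j+1}$ the class $\beta_s$
lives on the product of $Y$ with the quadric of
$$(n_s-n_{j+1}-1)\hh\perp q_{j+1}.$$
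Since $m\le n_j+n_{j+1}-2\le n_s+n_{j+1}-2$, we have
$2n_s-3-m\ge n_s-n_{j+1}-1$. By Lemma~\ref{cone}(b) and the argument for
\eqref{qh}, each of these classes is a push-forward from
$Y_{F_{j+1}}\times V(h_{j+1})$ plus a norm from $LF_{j+1}$. Such norms are defined
over $F$, because $LF_{j+1}/L$ is purely transcendental.
\end{proof}

Finally, Proposition~\ref{main} does not use the Hermitian structure. It therefore
also strengthens the theorem of Karpenko and Merkurjev itself, and it gives the
Main Tool Lemma of \cite{Vi07} in every characteristic, without the $2$-torsion
term of \cite{Fi1}.

\begin{thm}[E]
Let $Q$ be a smooth anisotropic quadric over $F$ of dimension $d\ge2$, with first
Witt index $i$. Let $Q_1$ be the quadric of the anisotropic part of its form over
$F(Q)$, and let $Y$ be an integral $F$-variety.
\begin{enumerate}
\item[(i)] If $m<d-i+1$, then $\CH^m(Y_{F(Q)})$ is generated by the image of
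$\CH^m(Y)$ and by push-forwards from $Y_{F(Q)}\times Q_1$. The same holds for
$m=d-i+1$ if $Q_{F(Y)}$ is anisotropic.
\item[(ii)] If $m<d/2$, then $\CH^m(Y)$ and $\CH^m(Y_{F(Q)})$ have the same image in
$\CH^m(Y_{\bar F(Q)})/2$, where $\bar F$ is an algebraic closure of $F$.
\end{enumerate}
\end{thm}

\begin{proof}
The quadric $Q'$ has Witt index $i-1$, so (i) follows from Proposition~\ref{main},
Lemma~\ref{cone}(b) and \eqref{two}. If $m<d/2$, then $d-m-1>\frac12\dim Q'$.
Hence $H^{d-m-1}$ is divisible by $2$ on the split quadric $Q'_{\bar F(Q)}$, and
(ii) follows from Proposition~\ref{main}(a).
\end{proof}

\begin{thebibliography}{KM13}

\bibitem[EKM]{EKM}
R.~Elman, N.~Karpenko, A.~Merkurjev.
{\em The algebraic and geometric theory of quadratic forms.}
AMS Colloquium Publications 56, 2008.

\bibitem[Fi1]{Fi1}
R.~Fino. Around rationality of cycles. arXiv:1111.4143.

\bibitem[Fi2]{Fi2}
R.~Fino. Around rationality of integral cycles. arXiv:1203.2478.

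\bibitem[Fu]{Fu}
W.~Fulton. {\em Intersection theory.} 2nd ed., Springer, 1998.

\bibitem[Ho95]{Ho95}
D.~Hoffmann. Isotropy of quadratic forms over the function field of a quadric.
{\em Math. Z.} 220 (1995), 461--476.

\bibitem[HL06]{HL06}
D.~Hoffmann, A.~Laghribi. Isotropy of quadratic forms over the function field of a
quadric in characteristic 2. {\em J. Algebra} 295 (2006), 362--386.

\bibitem[Ka12]{Ka12}
N.~Karpenko. Unitary Grassmannians.
{\em J. Pure Appl. Algebra} 216 (2012), 2586--2600; arXiv:1204.0379.

\bibitem[KM03]{KM03}
N.~Karpenko, A.~Merkurjev. Essential dimension of quadrics.
{\em Invent. Math.} 153 (2003), 361--372.

\bibitem[KM13]{KM13}
N.~Karpenko, A.~Merkurjev. On standard norm varieties.
{\em Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013), 175--214; arXiv:1201.1257.

\bibitem[Kr07]{Kr07}
D.~Krashen. Motives of unitary and orthogonal homogeneous varieties.
{\em J. Algebra} 318 (2007), 135--139.

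\bibitem[Mb]{Mb}
R.~Mboro. Remarks on the $\CH_2$ of cubic hypersurfaces. arXiv:1701.04488.

\bibitem[Ro]{Ro}
M.~Rost. Notes on the degree formula. Preprint, 2001.

\bibitem[SZ]{SZ}
N.~Semenov, K.~Zainoulline. Essential dimension of Hermitian spaces.
arXiv:0805.1161.

\bibitem[Sh14]{Sh14}
M.~Shen. On relations among 1-cycles on cubic hypersurfaces.
{\em J. Algebraic Geom.} 23 (2014), 539--569; arXiv:1102.2550.

\bibitem[Vi07]{Vi07}
A.~Vishik. Generic points of quadrics and Chow groups.
{\em Manuscripta Math.} 122 (2007), 365--374.

\bibitem[Vi10]{Vi10}
A.~Vishik. Rationality of integral cycles.
{\em Doc. Math.}, Extra Volume: Andrei A.~Suslin's Sixtieth Birthday (2010),
661--670.

\end{thebibliography}

\end{document}
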